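\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Rrk}{\mathit{R}rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\esr}{esr}
\DeclareMathOperator{\dsr}{dsr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Id}{Id}

\title{Polynomial and Linear Bounds for High-Rank Subtensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
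\maketitle

\begin{abstract}
Let $d\ge 3$. We prove that for every notion of rank defined by a family of partitions of $[d]$, and over every field, an order-$d$ tensor of rank at least $l$ has a subtensor of rank at least $l$ whose sides have size at most $l^{(d-1)2^{d-3}}$. For the slice rank we determine the optimal exponent, which is $d-1$. If a constant factor may be lost in the rank, then sides of size $O_d(l)$ suffice for the slice rank and for the partition rank. The corresponding linear statement fails for another rank of order-$4$ tensors. These results strengthen theorems of Karam and of Draisma and Karam, prove three conjectures of Karam, and disprove a fourth.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The slice rank was introduced by Tao \cite{Tao} in his account of the solution of the cap-set problem, and the partition rank by Naslund \cite{Nas} in order to extend that method to other configurations. Both are now standard tools, but the basic properties of matrix rank carry over to them only with difficulty. This paper concerns one such property: the rank of a matrix is witnessed by a submatrix whose size is that rank. Karam \cite{Kar} proved a qualitative version of it for a large class of ranks of tensors, and we give quantitative versions. We first fix the definitions.

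Throughout, $\F$ is an arbitrary field unless stated otherwise, and $d\ge3$. An \emph{order-$d$ tensor} is a function $T:Q_1\times\dots\times Q_d\to\F$, where the $Q_\al$ are finite sets. For $X=(X_1,\dots,X_d)$ with $X_\al\subset Q_\al$, the \emph{subtensor} $T(X)$ is the restriction of $T$ to $X_1\times\dots\times X_d$, and its \emph{size} is $\max_\al|X_\al|$. For tensors $T^1,\dots,T^s$ with the same domain and $a\in\F^s$ we put $a.T=\sum_j a_jT^j$.

\begin{definition}
Let $R$ be a non-empty family of partitions of $[d]$. The \emph{$R$-rank} $\Rrk T$ is the least number of summands needed to write $T$ as a sum of products $\prod_{I\in P}a_I((x_\al)_{\al\in I})$, where $P\in R$ may depend on the summand and the $a_I$ are $\F$-valued functions.
\end{definition}

The partition into singletons gives the tensor rank. The bipartitions that have a part of size one give the \emph{slice rank} $\sr$, and all bipartitions together give the \emph{partition rank} $\pr$. For $d=4$, the three partitions into two pairs give the \emph{$(2,2)$-partition rank} $\pr_{(2,2)}$.

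The main theorem of \cite{Kar}, Theorem 1.4 there, states that for each $d$ and $R$ there are functions $F$ and $G$ such that
\begin{equation}\label{eq:main}
\Rrk T\ge G(l)\quad\Longrightarrow\quad T\text{ has a subtensor of size at most $F(l)$ and $R$-rank at least $l$.}
\end{equation}
For the tensor rank that paper obtains $F(l)=G(l)=l$. In general its bounds are far from polynomial, and they are already $1000\,l^{l+6}$ for one rank of order-$4$ tensors. For the partition rank, Draisma and Karam \cite{DK} obtained $F(l)=O_d(l^{2d})$ and $G(l)=O_d(l^{2d^2})$, improved to $O(l^{3/2})$ and $O(l^3)$ when $d=3$. For the partition rank over a finite field, \cite[Appendix B]{Kar} gives a quasi-linear $G$ with an exponential $F$. Over a fixed finite field, the restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR} allows $G(l)=l$, with no explicit bound on $F$. These are the best previous results that we know of.

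Our first theorem gives the optimal $G$ together with a polynomial $F$, for every $R$ and every field. It handles all $R$, and all linear combinations of several tensors, with one choice of coordinates.

\begin{theorem}\label{thm:exact}
Let $l,s\ge1$ be integers and let $T^1,\dots,T^s:Q_1\times\dots\times Q_d\to\F$. There are sets $X_\al\subset Q_\al$, each of size at most $s\,l^{(d-1)2^{d-3}}$, such that
\[
\Rrk\,(a.T)(X)\ge\min(l,\Rrk a.T)
\]
for every $a\in\F^s$ and every non-empty family $R$ of partitions of $[d]$. In particular, \eqref{eq:main} holds with
\[
F(l)=l^{(d-1)2^{d-3}},\qquad G(l)=l .
\]
If the conclusion is only required for the slice rank, then sets of size at most $s\,l^{d-1}$ suffice.
\end{theorem}

This proves Conjectures 11.2, 11.4 and 11.5 of \cite{Kar}. The exponent $d-1$ for the slice rank cannot be lowered (Proposition \ref{prop:sharp}). So $F$ can be linear only if some rank is given up. Conjecture 11.1 of \cite{Kar} asserts that giving up a constant factor is always enough, and the partition rank case is also raised in \cite{DK}. We prove the conjecture for the two ranks that motivated it.

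For the slice rank we also improve the second main theorem of \cite{Kar}. The \emph{essential slice rank} $\esr T$ is the least slice rank of a tensor that agrees with $T$ at all points with pairwise distinct coordinates. The \emph{disjoint slice rank} $\dsr T$ is the largest value of $\sr T(X)$ with $X_1,\dots,X_d$ pairwise disjoint.

\begin{theorem}\label{thm:slice}
For the slice rank, \eqref{eq:main} holds with $F(l)=2d^2l$ and $G(l)=2d^3l$. If $\esr T\ge 2d^4l$, then the sets $X_1,\dots,X_d$ can in addition be chosen pairwise disjoint. Moreover $\dsr T\ge \esr T/(2d^4)$ for every $T$.
\end{theorem}

The last inequality is the slice rank case of \cite[Conjecture 11.7]{Kar}.

\begin{theorem}\label{thm:partition}
There is a constant $C_d$, depending only on $d$, such that for the partition rank \eqref{eq:main} holds with $F(l)=G(l)=C_d\,l$. Over infinite fields one can take $C_d=(d4^d)^d$.
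\end{theorem}

The finite field case of Theorem \ref{thm:partition} is deduced from the infinite one using the recent preprint of Chen and Ye \cite{CY3}, which proves that the partition and analytic ranks are equivalent. Nothing else in the paper depends on that result.

For general $R$ the linear conjecture is false, by a power of $l$.

\begin{theorem}\label{thm:counter}
For every $\varepsilon>0$ there is $\delta>0$ such that, over every field and for infinitely many $r$, some order-$4$ tensor $T$ has $\pr_{(2,2)}T=r$, while all its subtensors of size at most $r^{3/2-\varepsilon}$ have $(2,2)$-partition rank at most $r^{1-\delta}$.
\end{theorem}

Most of our arguments restrict one coordinate at a time and view the slices of a tensor as polynomials. Put $D=d-1$, and let $S$ be the polynomial ring over $\F$ in the variables $\xi_{\al,x}$ with $\al\in[D]$ and $x\in Q_\al$. The variables with a given $\al$ make up the $\al$th \emph{block}. A \emph{form of type $I\subset[D]$} is a linear combination of monomials $\prod_{\al\in I}\xi_{\al,x_\al}$, and we identify it with a function on $\prod_{\al\in I}Q_\al$. Forms are thus always multilinear in this paper. The \emph{slices} $T_i=T(\cdot,\dots,\cdot,i)$ with $i\in Q_d$ are forms of type $[D]$. Call a form \emph{$R$-admissible} if, for some $P\in R$, it is a product of forms whose types are the parts of $P$ that do not contain $d$.

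\begin{lemma}\label{lem:ideal}
We have $\Rrk T\le k$ if and only if all the slices of $T$ lie in an ideal of $S$ generated by at most $k$ forms that are $R$-admissible.
\end{lemma}

\begin{proof}
In each summand of a decomposition, separate the factor that involves the last coordinate from the others. This shows that $\Rrk T\le k$ exactly when $T_i=\sum_{t=1}^kg_th_{t,i}$ for all $i$, where $g_t$ is $R$-admissible and $h_{t,i}$ is a form of the complementary type. If such identities hold with arbitrary polynomials $h_{t,i}$, then they still hold after each $h_{t,i}$ is replaced by its component of that type.
\end{proof}

Section \ref{sec:counter} contains the two lower-bound constructions. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, by showing that membership in an ideal with few generators can be tested in few generic variables. Theorem \ref{thm:slice} is proved in Section \ref{sec:slice}, by greedily increasing a strictly convex relaxation of the slice rank. Theorem \ref{thm:partition} is proved in Section \ref{sec:partition}, by greedily choosing slices that cut down a variety. These four sections can be read independently. Section \ref{sec:open} lists what remains open.

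\section{Two counterexamples to strong bounds}\label{sec:counter}

\subsection{Subtensors with the same slice rank}

An example of Gowers \cite[Proposition 2.1]{Kar} shows that $F(l)=G(l)=l$ is impossible for the slice rank. Like that example, ours rests on a result of Sawin and Tao \cite[Proposition 4]{ST}: if the support of $T$ is an antichain for some total orders on $Q_1,\dots,Q_d$, then $\sr T$ is the least number of sets of the form $\{x_\al=c\}$ that cover the support. The chain of triangles below is a clause gadget of the kind used in hardness reductions for vertex cover.

\begin{proposition}\label{prop:sharp}
Let $l\ge 2d-1$ and $n=\lfloor (l-1)/(2d-2)\rfloor$. There is an order-$d$ tensor $T$ with $\sr T\ge l$ such that every subtensor of slice rank at least $l$ has size at least $n^{d-1}$.
\end{proposition}

\begin{proof}
We build pairwise disjoint sets $Q_1,\dots,Q_d$. For each $\al\in[d-1]$ take new points $a^\al_j,u^\al_j,v^\al_j$ for $j\in[n]$. Put the $a^\al_j$ in $Q_\al$, the $u^\al_j$ in a second coordinate set, and the $v^\al_j$ in a third. Omitting the superscript, the $\al$th gadget consists of the sets
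\[
\{a_j,u_j\},\ \{a_j,v_j\},\ \{u_j,v_j\}\quad(j\le n),\qquad \{v_j,u_{j+1}\}\quad(j<n),\qquad \{u_1\},\ \{v_n\}.
\]
Because of the $n$ disjoint triangles, a set $C$ that meets all of these has at least $2n$ points. If $|C|=2n$, then $C$ omits some $a_j$. Indeed, otherwise $C$ contains exactly one of $u_j,v_j$ for each $j$, and then $u_1\in C$ forces $v_1\notin C$, $u_2\in C$, and so on up to $v_n\notin C$, which is impossible. Conversely, for each $j$ the set
\begin{equation}\label{eq:cover}
\{a_i:i\ne j\}\cup\{u_i:i\le j\}\cup\{v_i:i\ge j\}
\end{equation}
has $2n$ points and meets every set of the gadget.

Let $\mathcal H$ consist of the sets of the $d-1$ gadgets, the $n^{d-1}$ \emph{transversals} $\{a^1_{j_1},\dots,a^{d-1}_{j_{d-1}}\}$, and $l-1-2n(d-1)$ singletons on new points of $Q_1$. A set of at most $l-1$ points that meets these singletons and all the gadget sets omits some $a^\al_j$ for every $\al$, so it misses a transversal. Hence $l$ points are needed to meet all sets of $\mathcal H$. By \eqref{eq:cover}, $l-1$ points suffice once any one transversal is deleted.

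Each member of $\mathcal H$ has at most $d-1$ points, which lie in different coordinate sets. Complete it to a $d$-tuple using new points that are private to it, and let $T$ be the indicator function of these tuples. The covering numbers above do not change, since a private point can be replaced by an original point of its tuple.

To see that the support is an antichain, mark one private point in each tuple. Give the unmarked points real weights that are linearly independent over $\mathbb Q$, and weight the marked points so that every tuple has total weight zero. All weights are then distinct, and we order each $Q_\al$ by weight. Two distinct tuples of the same total weight are incomparable. Therefore $\sr T\ge l$.

If $|X_d|<n^{d-1}$, then $X_d$ omits the private point of some transversal, and so $\sr T(X)\le l-1$.
\end{proof}

\subsection{Failure of linear bounds for the (2,2)-partition rank}

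The slices of our next example are all the monomials of type $[3]$. The point is that once a small proportion of the quadratic monomials is in an ideal, one more generator can account for many prescribed slices. This mechanism is familiar from coded caching \cite{STD}. The partition of pairs that we use is a bipartite variant of the construction by Alon, Moitra and Sudakov \cite{AMS} of nearly complete graphs that are unions of few induced matchings.

\begin{lemma}\label{lem:AMS}
Let $q\ge2$, $W=[q]^m$ and $n=q^m$. There are a set $H\subset W^2$ with $|H|\le 2n^2e^{-2m/q^4}$ and a labelling of $W^2\setminus H$ by at most $24^mn$ labels such that $(a',b)\in H$ whenever $(a,b)$ and $(a',b')$ are distinct pairs with the same label.
\end{lemma}

\begin{proof}
Let $\mu$ be the mean of the squared Euclidean distance $\|a-b\|^2$ over $W^2$, and let $H$ be the set of pairs with $|\|a-b\|^2-\mu|>m$. The bound on $|H|$ is Hoeffding's inequality for $m$ independent variables with values in $[0,q^2]$.

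The number of $v\in\mathbb Z^m$ with $\|v\|^2\le2m$ is at most $4^m(\sum_{j\in\mathbb Z}2^{-j^2})^m\le12^m$. We can therefore colour $W$ greedily with $12^m$ colours so that distinct points of the same colour have squared distance greater than $2m$. Label $(a,b)$ by $a+b$ together with the colour of $a$. This uses at most $(2q)^m12^m=24^mn$ labels.

If distinct pairs $(a,b),(a',b')\notin H$ share a label, then $a\ne a'$, so $\|a-a'\|^2>2m$. As $a+b=a'+b'$, the parallelogram law gives
\[
\|a'-b\|^2=\tfrac12\big(\|a-b\|^2+\|a'-b'\|^2\big)-\|a-a'\|^2<\mu-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We may assume that $\varepsilon<1$. Fix $q$ with $q^{\varepsilon/4}\ge24$ and put $\eta=2/(q^4\ln q)$. In Lemma \ref{lem:AMS} we then have $|H|\le2n^{2-\eta}$, and there are at most $n^{1+\varepsilon/4}$ labels. Define
\[
T:W\times W\times W\times W^3\to\F,\qquad T(a,b,c,t)=1_{t=(a,b,c)}.
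\]
Write $x_a,y_b,z_c$ for the three blocks of variables. The slices of $T$ are the $n^3$ monomials $x_ay_bz_c$, and the admissible forms are the forms of degree $2$. The multiples of type $[3]$ of one admissible form span a space of dimension at most $n$, so at least $n^2$ generators are needed. The monomials $x_ay_b$ suffice. By Lemma \ref{lem:ideal}, $r=\pr_{(2,2)}T=n^2$.

Let $X_4\subset W^3$ have size at most $n^{3-\varepsilon}$, and let $K=\lceil n^{1-\varepsilon/2}\rceil$. Call $(a,b)$ \emph{heavy} if more than $K$ triples of $X_4$ begin with $(a,b)$. There are at most $n^{2-\varepsilon/2}$ heavy pairs. We take $x_ay_b$ as a generator whenever $(a,b)$ is heavy or belongs to $H$.

The triples of $X_4$ that are not yet accounted for can be split into at most $Kn^{1+\varepsilon/4}$ classes, so that within a class the pairs $(a,b)$ are distinct and have the same label. For each class $\mathcal C$ we add the generator $g_{\mathcal C}=\sum_{(a,b,c)\in\mathcal C}x_az_c$. If $(a,b,c)\in\mathcal C$, then
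\[
x_ay_bz_c=y_b\,g_{\mathcal C}-\sum_{(a',b',c')\in\mathcal C\setminus\{(a,b,c)\}}(x_{a'}y_b)\,z_{c'},
\]
and every pair $(a',b)$ in the sum belongs to $H$. So all the slices indexed by $X_4$ lie in our ideal. Hence every subtensor with $|X_4|\le n^{3-\varepsilon}$ has $(2,2)$-partition rank at most $2n^{2-\eta}+3n^{2-\varepsilon/4}$. For large $m$ this is at most $r^{1-\delta}$, where $\delta=\min(\eta,\varepsilon/4)/3$. Since $r^{3/2-\varepsilon}\le n^{3-\varepsilon}$, the theorem follows.
\end{proof}

\section{Subtensors with the same rank using generic restrictions}\label{sec:exact}

We shall find a small set of slices such that every ideal that is generated by fewer than $l$ forms and contains these slices contains all the others. This property does not mention $R$, and by Lemma \ref{lem:ideal} it implies what we want for every $R$. There are three steps.
\begin{enumerate}
\item If a form lies outside an ideal with few generators, then it still does after all but a few variables are set to zero.
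\item After a generic change of variables, the variables that are kept need not depend on the form or on the ideal.
\item The restricted slices lie in a space of small dimension, and we select a spanning subfamily.
\end{enumerate}
The first step is Buchberger's algorithm, stopped at degree $D$. The use of a generic projection follows Lov\'asz's proof of the two families theorem \cite{Lov}.

For $Y=(Y_1,\dots,Y_D)$ with $Y_\al\subset Q_\al$, let $\pi_Y$ be the substitution that sets $\xi_{\al,y}$ to zero whenever $y\notin Y_\al$.

\begin{lemma}\label{lem:coordinate}
Let $f,g_1,\dots,g_k$ be forms over any field, with $f\notin(g_1,\dots,g_k)$. Then there is $Y$ with $|Y_\al|\le k^{2^{D-2}}+1$ for all $\al$ such that $\pi_Yf\notin(\pi_Yg_1,\dots,\pi_Yg_k)$. If every $g_t$ has degree $1$ or $D$, then we can take $|Y_\al|\le k+1$.
\end{lemma}

\begin{proof}
We may assume that the $g_t$ are non-zero and have positive degree. Fix a monomial order and write $\lm$ for the leading monomial. Call a finite set $\mathcal G$ of monic forms \emph{complete} if the following holds. Whenever $g,g'\in\mathcal G$ and $\nu=\lcm(\lm g,\lm g')$ has degree at most one in each block, the form
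\[
s(g,g')=\frac{\nu}{\lm g}\,g-\frac{\nu}{\lm g'}\,g'
\]
is a linear combination of products $\mu g''$, where $\mu$ is a monomial, $g''\in\mathcal G$ and $\mu\lm g''<\nu$. This condition is automatic when $\lm g$ and $\lm g'$ are coprime, since then $s(g,g')=(g-\lm g)g'-(g'-\lm g')g$.

We claim that if $\mathcal G$ is complete, then the leading monomial of every non-zero form $p\in(\mathcal G)$ is divisible by $\lm g$ for some $g\in\mathcal G$. Write $p$ as a linear combination of products $\mu g$ of the same type as $p$. Choose this expression so that the largest monomial $\mu\lm g$ that occurs is as small as possible and, subject to that, occurs as few times as possible. Suppose it occurs for two products $\mu g$ and $\mu'g'$. Then $\mu g-\mu'g'$ is a monomial multiple of $s(g,g')$, so we can replace $\mu g$ by $\mu'g'$ plus smaller products, contradicting our choice. Hence it occurs only once, and it equals $\lm p$. This proves the claim.

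We next construct a complete generating set for $J=(g_1,\dots,g_k)$ in stages $e=1,\dots,D$, starting from $\mathcal G_0=\emptyset$. At stage $e$ we process the $g_t$ of degree $e$. We also process the forms $s(g,g')$ for those pairs in $\mathcal G_{e-1}$ whose leading monomials are not coprime and have a least common multiple that is multilinear of degree $e$. To process a form is to divide it by the current set and, if the remainder is non-zero, to add the remainder to the set after making it monic. Let $\mathcal G_e$ be the set at the end of stage $e$, and let $\mathcal G=\mathcal G_D$.

Elements are added in order of degree, and a new leading monomial is never divisible by an earlier one. So no leading monomial of $\mathcal G$ divides another, and the least common multiple of two of them has larger degree than either. It follows that every pair that needs to be processed has been processed. Thus $\mathcal G$ is complete, and it generates $J$.

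Each generator and each pair is processed at most once, so
\[
|\mathcal G_e|\le k+\binom{|\mathcal G_{e-1}|}{2}.
\]
The leading monomials in $\mathcal G_1$ are distinct variables, so no pair is processed at stage $2$, and $|\mathcal G_2|\le k$. By induction $|\mathcal G|\le k^{2^{D-2}}$. If all the $g_t$ have degree $1$ or $D$, then no pair is ever processed, and $|\mathcal G|\le k$.

Let $f_0\ne0$ be a remainder of $f$ on division by $\mathcal G$. Choose $Y$ so that $\pi_Y$ keeps exactly the variables that occur in the leading monomials of $f_0$ and of the elements of $\mathcal G$. Then $|Y_\al|\le|\mathcal G|+1$. The map $\pi_Y$ preserves these leading monomials and sends every monomial to itself or to zero. Applying it to the expressions for the forms $s(g,g')$ shows that $\pi_Y\mathcal G$ is complete. The form $\pi_Yf_0$ is non-zero, and its leading monomial is divisible by no $\lm g$. By the claim, it is not in $(\pi_Y\mathcal G)=(\pi_Yg_1,\dots,\pi_Yg_k)$. Since $f-f_0\in J$, neither is $\pi_Yf$.
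\end{proof}

For each $\al\in[D]$ let $L_\al$ be a $Q_\al\times Q_\al$ matrix of independent indeterminates, and let $\K$ be the field that they all generate over $\F$. Let $\lambda$ be the $\K$-algebra automorphism of $S\otimes\K$ given by
\[
\xi_{\al,x}\mapsto\sum_{y\in Q_\al}L_\al(y,x)\,\xi_{\al,y}.
\]
Given $m\ge1$, fix sets $Y^0_\al\subset Q_\al$ of size $\min(m,|Q_\al|)$ and put $\Lambda_m=\pi_{Y^0}\circ\lambda$.

\begin{lemma}\label{lem:generic}
Let $f,g_1,\dots,g_k$ be forms over $\F$, and let $m>k^{2^{D-2}}$. If $\Lambda_mf\in(\Lambda_mg_1,\dots,\Lambda_mg_k)$ in $S\otimes\K$, then $f\in(g_1,\dots,g_k)$ in $S$. If every $g_t$ has degree $1$ or $D$, then $m>k$ suffices.
\end{lemma}

\begin{proof}
Suppose that $f\notin(g_1,\dots,g_k)$. Membership is the solvability of a linear system over $\F$, so it also fails over $\K$, and hence $\lambda f\notin(\lambda g_1,\dots,\lambda g_k)$. By Lemma \ref{lem:coordinate} over $\K$, there is $Y$ with $|Y_\al|\le m$ such that
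\begin{equation}\label{eq:notin}
\pi_Y\lambda f\notin(\pi_Y\lambda g_1,\dots,\pi_Y\lambda g_k).
\end{equation}
Enlarging $Y$ preserves \eqref{eq:notin}, so we may assume that $|Y_\al|=|Y^0_\al|$. Choose permutations $\sigma_\al$ of $Q_\al$ with $\sigma_\al(Y_\al)=Y^0_\al$. The substitutions $L_\al(y,x)\mapsto L_\al(\sigma_\al y,x)$ and $\xi_{\al,y}\mapsto\xi_{\al,\sigma_\al y}$ define a ring automorphism of $S\otimes\K$. It sends $\pi_Y\lambda p$ to $\Lambda_mp$ for every $p\in S$. Applying it to \eqref{eq:notin} gives $\Lambda_mf\notin(\Lambda_mg_1,\dots,\Lambda_mg_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $m=l^{2^{d-3}}$, which exceeds $(l-1)^{2^{D-2}}$. The vectors
\[
(\Lambda_mT^1_i,\dots,\Lambda_mT^s_i),\qquad i\in Q_d,
\]
lie in a $\K$-vector space of dimension at most $sm^D$. Choose $X_d\subset Q_d$ of size at most $sm^D$ such that the vectors with $i\in X_d$ span all of them over $\K$.

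Fix $a$ and $R$, and suppose that the restriction of $a.T$ to $Q_1\times\dots\times Q_D\times X_d$ has $R$-rank $k\le l-1$. By Lemma \ref{lem:ideal} there are $R$-admissible forms $g_1,\dots,g_k$ over $\F$ whose ideal contains $(a.T)_j$ for all $j\in X_d$. For every $i\in Q_d$, the form $\Lambda_m(a.T)_i$ is a $\K$-linear combination of the $\Lambda_m(a.T)_j$ with $j\in X_d$, so it lies in $(\Lambda_mg_1,\dots,\Lambda_mg_k)$. By Lemma \ref{lem:generic}, $(a.T)_i\in(g_1,\dots,g_k)$. Hence $\Rrk a.T\le k$.

Restricting the last coordinate to $X_d$ therefore leaves $\min(l,\Rrk a.T)$ unchanged, for all $a$ and all $R$. We repeat the argument with each of the other coordinates in the role of the last one.

For the slice rank the admissible forms have degree $1$ or $D$, so the same proof works with $m=l$.
\end{proof}

\section{Linear bounds for the slice rank using a convex relaxation}\label{sec:slice}

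Adding coordinates to a subtensor may leave its slice rank unchanged for a long time. We therefore work with a real-valued quantity that can be increased by a fixed amount at every step. It is a quadratic analogue of Derksen's $G$-stable rank \cite{Der}. The convexity argument in Lemma \ref{lem:stable} is the one behind Kempf's theorem on optimal destabilising subgroups \cite{Kem}, and the greedy procedure is modelled on core-set constructions such as \cite{BC}.

In this section we regard $T$ as a multilinear map $T[v_1,\dots,v_d]$ on $\prod_\al\F^{Q_\al}$, so that $T(X)$ is its restriction to $\prod_\al\F^{X_\al}$. The standard basis vectors are denoted by $e_x$.

A \emph{weight} on a finite-dimensional space $V$ is a function $w:V\to[0,\infty)$ such that $V^t=\{v:w(v)\le t\}$ is a subspace for every $t\ge0$. A basis is \emph{adapted} to $w$ if each $V^t$ is spanned by a subset of it. For such a basis, $w(v)$ is the maximum of $w(b)$ over the basis vectors $b$ that occur in $v$. Conversely, any non-negative values on a basis define a weight by this rule. We put $\cost(w)=\sum_bw(b)^2$, where the sum is over an adapted basis. This depends only on the dimensions of the spaces $V^t$.

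We shall use the standard fact that any two chains of subspaces of $V$ have a common adapted basis. One consequence is that restricting a weight to a subspace does not increase its cost.

\begin{definition}
A \emph{cover} of $T$ is a tuple $w=(w_1,\dots,w_d)$ of weights on the spaces $\F^{Q_\al}$ such that $\sum_\al w_\al(v_\al)\ge1$ whenever $T[v_1,\dots,v_d]\ne0$. Its cost is $\sum_\al\cost(w_\al)$, and $\rho(T)$ is the least cost of a cover.
\end{definition}

By multilinearity it is enough to check the covering condition on adapted bases. For fixed bases the condition defines a polyhedron, and only finitely many polyhedra arise in this way, so the least cost is attained. Covers restrict to covers, so $\rho$ does not increase on passing to a subtensor. Also
\begin{equation}\label{eq:rho}
\rho(T)\le\sr T .
\end{equation}
Indeed, a shortest slice rank decomposition gives subspaces $U_\al$ of total codimension at most $\sr T$ such that $T$ vanishes on $\prod_\al U_\al$. We can take $w_\al$ to be $0$ on $U_\al$ and $1$ elsewhere.

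The next lemma says that a nearly optimal cover is uniformly close to an optimal one.

\begin{lemma}\label{lem:stable}
Let $w$ be a cover of $T$ with cost $\rho(T)$, and let $w'$ be any cover of $T$. Then for all $\al$ and $v$,
\[
(w'_\al(v)-w_\al(v))^2\le\cost(w')-\rho(T).
\]
\end{lemma}

\begin{proof}
For each $\al$ choose a basis adapted to both $w_\al$ and $w'_\al$. Let $p$ and $p'$ be the real vectors that list the values of $w$ and $w'$ on these bases. The vectors that define covers in these bases form a convex set containing $p$ and $p'$, and $p$ has the least Euclidean norm in this set. Hence $\langle p,p'-p\rangle\ge0$, which gives $\|p'-p\|^2\le\|p'\|^2-\|p\|^2$. Finally, $w_\al(v)$ and $w'_\al(v)$ are the maxima of $p$ and $p'$ over the same set of entries, so they differ by at most $\|p'-p\|$.
\end{proof}

For $x=(x_1,\dots,x_d)$ we write $X+x$ for $(X_1\cup\{x_1\},\dots,X_d\cup\{x_d\})$. We write $X+x_\al$ when only the $\al$th set is enlarged, and we abbreviate $\rho(T(X))$ to $\rho(X)$. The tensor $T'$ below plays the part of a Schur complement.

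\begin{proposition}\label{prop:step}
Let $X_\al\subset Y_\al\subset Q_\al$ for each $\al\in[d]$. There is a tensor $T'$, supported in $\prod_\al(Q_\al\setminus Y_\al)$, such that $\sr(T-T')\le\sum_\al|Y_\al|$ and
\[
\rho(X+x)\ge\rho(X)+\frac1{2d^2}\qquad\text{whenever }T'(x)\ne0 .
\]
\end{proposition}

\begin{proof}
For each $\al$ and each $x_\al\in Q_\al\setminus Y_\al$, fix an optimal cover $w^{x_\al}$ of $T(X+x_\al)$. Choose a basis of $\F^{X_\al\cup\{x_\al\}}$ adapted both to $w^{x_\al}_\al$ and to the hyperplane $\F^{X_\al}$. Exactly one basis vector lies outside the hyperplane. We rescale it to lie in $e_{x_\al}+\F^{X_\al}$ and call it $u_\al(x_\al)$. Deleting this vector leaves a cover of $T(X)$, so
\begin{equation}\label{eq:new}
w^{x_\al}_\al(u_\al(x_\al))^2\le\rho(X+x_\al)-\rho(X).
\end{equation}

Let $P_\al$ be the linear map on $\F^{Q_\al}$ that sends $e_y$ to $u_\al(y)$ for $y\notin Y_\al$ and to $0$ for $y\in Y_\al$. Define $T'[v_1,\dots,v_d]=T[P_1v_1,\dots,P_dv_d]$. Then $T'$ has the stated support, and
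\[
(T-T')[v_1,\dots,v_d]=\sum_{\al=1}^dT[P_1v_1,\dots,P_{\al-1}v_{\al-1},(\Id-P_\al)v_\al,v_{\al+1},\dots,v_d].
\]
The image of $\Id-P_\al$ lies in $\F^{Y_\al}$, so the $\al$th term has slice rank at most $|Y_\al|$.

Now suppose that $T'(x)\ne0$. Put $\Delta=\rho(X+x)-\rho(X)$ and $\Delta_\al=\rho(X+x_\al)-\rho(X)$. Let $w$ be an optimal cover of $T(X+x)$. It restricts to a cover of $T(X+x_\al)$ of cost at most $\rho(X+x)$. By Lemma \ref{lem:stable} and \eqref{eq:new},
\[
w_\al(u_\al(x_\al))\le\sqrt{\Delta_\al}+\sqrt{\Delta-\Delta_\al}\le\sqrt{2\Delta}.
\]
Since $T[u_1(x_1),\dots,u_d(x_d)]=T'(x)\ne0$, the covering condition gives $d\sqrt{2\Delta}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
We start from empty sets. After $j$ steps we shall have $|X_\al|=j$ for all $\al$ and $\rho(X)\ge j/(2d^2)$.

If $\sr T>dj$, we apply Proposition \ref{prop:step} with $Y_\al=X_\al$. Then $T'\ne0$, and we replace $X$ by $X+x$ for some $x$ in the support of $T'$. When $\sr T\ge2d^3l$ we can perform $2d^2l$ steps, after which $\sr T(X)\ge l$ by \eqref{eq:rho}.

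For the disjoint version, suppose that the $X_\al$ are pairwise disjoint and that $\esr T>d^2j$. We take $Y_\al=Q_\al\cap(X_1\cup\dots\cup X_d)$. Then $\sr(T-T')\le d^2j<\esr T$, so $T'(x)\ne0$ for some $x$ with pairwise distinct coordinates. These coordinates lie outside $X_1\cup\dots\cup X_d$, so the sets of $X+x$ are again pairwise disjoint. We can therefore perform $\lceil\esr T/d^2\rceil$ steps. Stopping after $2d^2l$ of them gives the second assertion, and performing all of them gives the third.
\end{proof}

\section{Linear bounds for the partition rank using B\'ezout's inequality}\label{sec:partition}

Until the last subsection, $\F$ is infinite. Let $N=\sum_{\al\in[D]}|Q_\al|$, so that forms are functions on $\F^N$. For a non-empty set $A\subset\F^N$, let $\codim A$ be the codimension of its Zariski closure in $\overline\F^N$. Let $V(T)\subset\F^N$ be the set of common zeros of the slices of $T$, and put $\gamma(T)=\codim V(T)$.

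\subsection{Partition rank and codimension}

It is known that $\gamma$ and $\pr$ agree up to factors depending on $d$; see \cite[Theorem 1.8(a)]{CY2}, and \cite{CM,BL} for earlier forms of the argument. We need the two directions in a particular form, so we include their proofs.

\begin{lemma}\label{lem:zeros}
The set of common zeros in $\F^N$ of $k$ forms of positive degree has codimension at most $k$.
\end{lemma}

\begin{proof}
Let $k_\al$ be the number of forms whose type has largest element $\al$. We construct a common zero, block by block, over a field of rational functions. Once the first $\al-1$ blocks are chosen, these $k_\al$ forms are homogeneous linear equations in the $\al$th block. Solving them leaves at least $|Q_\al|-k_\al$ free coordinates, to which we assign new indeterminates. At the end, at least $N-k$ coordinates are independent indeterminates and the others are rational functions of them. Specialise the indeterminates to elements of $\F$ at which no denominator vanishes. As $\F$ is infinite, this gives a set of zeros whose projection to the free coordinates is Zariski dense.
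\end{proof}

\begin{lemma}\label{lem:derivative}
Let $A\subset\F^N$ have codimension at most $k$. Then all the forms of type $[D]$ that vanish on $A$ lie in one ideal generated by at most $2^Dk$ forms of positive degree over $\F$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of the closure of $A$ with codimension $c\le k$. The set $A\cap Z$ is dense in $Z$. Hence the ideal of $Z$ is generated by polynomials over $\F$, and $A$ contains a smooth point $p$ of $Z$. Near $p$, the ideal is generated by $c$ of these polynomials, whose Jacobian is invertible with respect to some set $B$ of $c$ coordinates.

Let $u$ be the vector of all the variables, with those in $B$ replaced by $0$. By the formal implicit function theorem, there are power series $\varphi_b(u)$ over $\F$ for $b\in B$, without constant term, such that
\[
f\Big(p+u+\sum_{b\in B}\varphi_b(u)e_b\Big)=0
\]
for every polynomial $f$ that vanishes on $Z$. Thus $f(p+u)$ lies in the ideal of the power series ring generated by the $\varphi_b$.

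Let $f$ have type $[D]$, and take components of type $[D]$. That of $f(p+u)$ is $f(u)$. So $f(u)$ lies in the ideal generated by the components of the $\varphi_b$ of the non-empty types $I\subset[D]$. These are $(2^D-1)c$ forms that do not depend on $f$. Finally, $f-f(u)$ lies in the ideal generated by the $c$ variables in $B$.
\end{proof}

The admissible forms for the partition rank are all the forms of positive degree. The two lemmas and Lemma \ref{lem:ideal} therefore give
\begin{equation}\label{eq:gamma}
\gamma(T)\le\pr T\le2^D\gamma(T).
\end{equation}

\subsection{Choosing the slices}

If $\gamma(T)>k$, then for each set of codimension at most $k$ some slice fails to vanish on it. We need one slice that does this for most members of any given family of such sets. We obtain it by passing curves of low degree through the sets. Polynomial interpolation is used in a related way in \cite{CY1,MZ1} to compare ranks over different fields.

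\begin{lemma}\label{lem:half}
Suppose that $\gamma(T)>2^{D+1}Dk$. Let $A_1,\dots,A_m\subset\F^N$, where $m\ge1$, be sets of codimension at most $k$, with repetitions allowed. Then some slice of $T$ vanishes on $A_j$ for fewer than $m/2$ values of $j$.
\end{lemma}

\begin{proof}
Suppose not. Let $J_j$ be the ideal given by Lemma \ref{lem:derivative} for $A_j$. Fix distinct $t_1,\dots,t_m\in\F$ and put $h=\lceil m/(2D)\rceil$, so that $h\le m$ and $D(h-1)<m/2$.

The polynomial maps $z:\F\to\F^N$ of degree less than $h$ form a space of dimension $Nh$, and their coefficients again fall into $D$ blocks. Let $\Gamma$ be the set of those $z$ such that, for every $j$, the generators of $J_j$ vanish at $z(t_j)$. It is the zero set of at most $2^Dkm$ forms of positive degree in the coefficients. By Lemma \ref{lem:zeros}, $\codim\Gamma\le2^Dkm$.

Let $z\in\Gamma$. Each slice $T_i$ belongs to $J_j$ for at least $m/2$ values of $j$. So the polynomial $T_i(z(t))$ has at least $m/2$ roots. Its degree is at most $D(h-1)$, so it is zero. The linear isomorphism $z\mapsto(z(t_1),\dots,z(t_h))$ therefore maps $\Gamma$ into $V(T)^h$, which has codimension at least $h\gamma(T)$. This gives $\gamma(T)\le2^Dkm/h\le2^{D+1}Dk$, a contradiction.
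\end{proof}

We combine this with B\'ezout's inequality in the following form (see \cite{Hei}). Let $Z\subset\overline\F^N$ be an irreducible variety, and let $f$ be a polynomial of degree at most $D$ that does not vanish on $Z$. Then each component of $Z\cap\{f=0\}$ has dimension $\dim Z-1$, and the degrees of these components add up to at most $D\deg Z$.

\begin{proposition}\label{prop:select}
Let $k\ge0$ be an integer and suppose that $\gamma(T)>2^{D+1}Dk$. Then there are at most $4(k+1)\ln(2D)$ slices of $T$ whose set of common zeros in $\F^N$ has codimension greater than $k$.
\end{proposition}

\begin{proof}
Call an irreducible variety $Z\subset\overline\F^N$ \emph{large} if $Z\cap\F^N$ is non-empty and has codimension at most $k$. The \emph{mass} of a large variety is the positive integer
\[
(2D)^{k-(N-\dim Z)}\deg Z .
\]
We maintain a finite list of large varieties. Initially it consists of $\overline\F^N$ alone, and its total mass is $(2D)^k$.

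While the list is non-empty, apply Lemma \ref{lem:half} to the sets $Z\cap\F^N$, each repeated as many times as the mass of $Z$. We obtain a slice $f$ such that the varieties on which $f$ does not vanish carry more than half of the total mass. Select $f$, and replace each $Z$ in the list by the large components of $Z\cap\{f=0\}$. If $f$ vanishes on $Z$, then $Z$ is unchanged. Otherwise, by B\'ezout's inequality, its replacements have at most half of its mass. So the total mass is multiplied by at most $3/4$. Since $\ln(4/3)>1/4$, the list is empty after at most $\lfloor4k\ln(2D)\rfloor+1\le4(k+1)\ln(2D)$ steps.

Suppose that the set of common zeros in $\F^N$ of the selected slices has codimension at most $k$. A component $Z^*$ of its closure of largest dimension is then large, and every selected slice vanishes on it. Any irreducible variety containing $Z^*$ is also large. By induction on the number of steps, $Z^*$ is always contained in a member of the list. This is impossible, since the final list is empty.
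\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition} for infinite fields]
Put $c=d4^d$. If $\pr T\ge cl$, then \eqref{eq:gamma} gives $\gamma(T)\ge d2^{d+1}l>2^{D+1}D(l-1)$. Apply Proposition \ref{prop:select} with $k=l-1$, and then \eqref{eq:gamma} to the restricted tensor. We find that the last coordinate can be restricted to a set of size at most $4l\ln(2D)\le cl$ so that the partition rank remains at least $l$.

If $\pr T\ge c^dl$, we apply this to the $d$ coordinates in turn, with $c^{d-1}l,\dots,cl,l$ in place of $l$. The resulting subtensor has size at most $c^dl$ and partition rank at least $l$.
\end{proof}

\subsection{Finite fields}

For a finite field $\F$, the analytic rank of $T$ is $\ar_\F T=N-\log_{|\F|}|V(T)|$. We use the following two results, in which $K_d$ and $K'_d$ depend only on $d$.
\begin{enumerate}[(i)]
\item Over every finite field, $\ar_\F T\le\pr_\F T\le K_d\ar_\F T$ \cite[Theorem 1.1]{CY3}.
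\item For every extension $\K/\F$ of finite fields, $\ar_\F T\le K'_d\ar_\K T$. This is due to Chen and Ye \cite{CY1} for a fixed base field, and to Moshkovitz and Zhu \cite{MZ2} with a uniform constant.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:partition} for finite fields]
A shortest partition rank decomposition of $T$ over $\overline\F$ is defined over a finite extension $\K$ of $\F$. Hence
\[
\pr_\F T\le K_d\ar_\F T\le K_dK'_d\ar_\K T\le K_dK'_d\pr_{\overline\F}T .
\]
Suppose that $\pr_\F T\ge K_dK'_d(d4^d)^dl$. The infinite case, applied over $\overline\F$, gives a subtensor of size at most $(d4^d)^dl$ whose partition rank over $\overline\F$ is at least $l$. Its partition rank over $\F$ is no smaller.
\end{proof}

If the upper bound in (i) is replaced by the earlier quasi-linear bound of \cite{MZ1}, the same proof gives a linear $F$ and a quasi-linear $G$.

\section{Open problems}\label{sec:open}

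When $G(l)=l$, Theorem \ref{thm:exact} and Proposition \ref{prop:sharp} show that the best exponent of $F$ valid for all $R$ lies between $d-1$ and $(d-1)2^{d-3}$. These agree only for $d=3$. The factor $2^{d-3}$ comes entirely from Lemma \ref{lem:coordinate}.

\begin{question}
Does Theorem \ref{thm:exact} hold with an exponent that is polynomial in $d$?
\end{question}

Linear bounds hold for the tensor rank, the slice rank and the partition rank, but not for the $(2,2)$-partition rank. For the last of these, the best exponent of $F$ that is compatible with a linear $G$ lies between $3/2$ and $6$.

\begin{question}
For which families $R$ does \eqref{eq:main} hold with $F$ and $G$ both linear?
\end{question}

We have treated pairwise disjoint coordinate sets only for the slice rank. The partition rank case is the one that is applied in \cite{GK}.

\begin{question}
Is the essential partition rank at most a constant multiple, depending on $d$, of the disjoint partition rank?
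\end{question}

Finally, our results do not settle \cite[Conjecture 11.3]{Kar}, which asks for $F(l)=l$ with an arbitrary function $G$.

\end{document}
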